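\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Polynomial automorphisms of spheres and anisotropic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomial automorphisms of the real sphere $S^n$, and more generally of the affine quadrics $q=a$, with $q$ anisotropic, in characteristic zero. Totaro proved that these are linear when $q$ has first Witt index 1, which for spheres means $n=2^j$, and left the other values of $n$ open. We prove linearity when the first Witt index is 2. This settles the problem for $S^3,S^5$ and all spheres with $n=2^j+1$, and for all anisotropic forms in 3 to 6 variables. For general $n$, we reduce the problem to a question about the null cone, which remains open.
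\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Totaro \cite{tot} states that, when $n$ is a power of 2, the real sphere $S^n\subset\mathbb R^{n+1}$ has no hidden algebraic symmetries. Any polynomial map $S^n\to S^n$ having a polynomial inverse belongs to $O_{n+1}$. Whether this holds for the other values of $n$ was left open in \cite{tot}, the first case being that of $S^3=SU_2$.

Several nearby examples show that the answer is not formal. The complex spheres of dimension $\geq2$ have infinite dimensional automorphism groups, and $SL_2(\mathbb C)$, which is the complexification of $S^3$, even has wild automorphisms \cite{lve}. The real sphere $S^3$ has polynomial self-maps of every topological degree \cite{woo}. Compactness is not enough either, because $S^3\times S^3$ has the nonlinear automorphism $(g,h)\to(g,gh)$.

The natural setting for the problem is that of the affine quadrics $q=a$, with $q$ an anisotropic quadratic form over a field. The argument in \cite{tot} is birational. A nonlinear automorphism must contract the quadric at infinity $Q=\{q=0\}$, and a theorem of Karpenko forbids this when the first Witt index $i_1(q)$ is 1. When $i_1(q)\geq2$, however, $Q$ does map rationally onto proper subvarieties of itself, and this obstruction disappears. For the spheres, this happens as soon as $n$ is not a power of 2.

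We obtain here three results, over any field of characteristic zero:
\begin{enumerate}
\item If the null cone $q=0$ has no nontrivial action of the additive group, then all the automorphisms of all the quadrics $q=a$ are linear.

\item If $q$ is anisotropic with $i_1(q)\leq2$, then its null cone has no such action.

\item As a consequence, we have the following formula, for any $j\geq1$:
$$Aut(S^n)=O_{n+1}\qquad{\rm for}\qquad n=2^j+1$$
\end{enumerate}

Thus the list of spheres from \cite{tot} is doubled, by adding $S^3,S^5,S^9,S^{17},\ldots$ We obtain as well the answer for all the anisotropic forms in 3 to 6 variables, and the automorphism groups of the varieties $SU_2$ and $SO_3$. We do not settle the problem for all the spheres. The first case left open is now $S^6$.

The idea is to apply the automorphism to the rotation vector fields, instead of to the quadric $Q$. If the automorphism is not linear, we get in this way an additive group action on the null cone. The limit points of its orbits form a subvariety $Z\subset Q$, onto which $Q$ maps rationally. In at least 5 variables we show that $Z$ has codimension $\geq2$, and this is where we gain over \cite{tot}, since by Karpenko and Merkurjev \cite{kme} the codimension is at most $i_1(q)-1$. The case of 4 variables needs a separate, elementary argument.

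Several ingredients come from earlier work. The use of the incompressibility of quadrics in this problem is due to Totaro \cite{tot}. Passing to leading terms of derivations is a standard method, see \cite{fza}, \cite{fre}, \cite{mak}. The fact that the invariants vanish on the limit variety goes back, for quasi-translations, to Gordan and Noether \cite{gno}. Limit points of orbits were studied in \cite{kpz} for actions on cones, and in \cite{dki} for surfaces over non-closed fields.

Section 1 contains preliminaries. In 2-3 we construct the additive group action and its limit variety, and in 4-5 we prove the main results, and discuss what is left.

\medskip

\noindent {\bf Conventions.} We denote by $k$ a field of characteristic zero, with algebraic closure $\bar{k}$. The quadratic forms are nondegenerate, in $N\geq3$ variables. Morphisms and derivations are over $k$. We write $[x]$ for the point of projective space given by a vector $x\neq0$.

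\section{Affine quadrics}

We introduce in this section our varieties, and we collect the results on quadratic forms that will be needed. The objects are as follows:

\begin{definition}
Associated to a quadratic form $q$ and to a scalar $a\in k$ are:
\begin{enumerate}
\item The affine quadric $X_{q,a}$, with coordinate algebra $R=k[x_1,\ldots,x_N]/(q-a)$.

\item The null cone $X_{q,0}$, with graded coordinate algebra $B=k[x_1,\ldots,x_N]/(q)$.

\item The projective quadric $Q=Proj(B)$, which has dimension $N-2$.
\end{enumerate}
An isomorphism $X_{q,a}\to X_{q',a'}$ is called linear if it comes from an element of $GL_N(k)$.
\end{definition}

The sphere $S^n$ corresponds to $k=\mathbb R$, $N=n+1$, $q=\sum_ix_i^2$ and $a=1$. A real polynomial vanishing on $S^n$ is a multiple of $q-1$, so the automorphisms of $X_{q,1}$ are exactly the polynomial maps $S^n\to S^n$ having a polynomial inverse.

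We define the degree of an element of $R$ to be the smallest degree of a polynomial representing it, and we let $R_{\leq d}$ be the space of elements of degree $\leq d$. We have:

\begin{proposition}
With the above notations, the following hold:
\begin{enumerate}
\item The graded algebra $\oplus_dR_{\leq d}/R_{\leq d-1}$ is $B$, and $B\otimes\bar{k}$ is a domain.

\item $R$ is a domain, whose invertible elements are the nonzero scalars.

\item The linear isomorphisms $X_{q,a}\to X_{q',a'}$ are given by the matrices $M\in GL_N(k)$ such that $q'\circ M=cq$ and $a'=ca$, for some $c\in k^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The top degree parts of the multiples of $q-a$ are the homogeneous multiples of $q$, and $q$ is irreducible over $\bar{k}$, because its rank is at least 3. This gives (1). It follows that the degree is additive on products in $R$, which gives (2). As for (3), the polynomial $q'\circ M-a'$ must be a multiple of $q-a$, and both have degree 2.
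\end{proof}

In particular the linear automorphisms of $X_{q,a}$ form the orthogonal group $O(q)$ when $a\neq0$, and the group of similitudes $GO(q)$ when $a=0$.

If $q$ is isotropic there are always other automorphisms. Indeed, we can write $q=x_1x_2+cx_3^2+q''(x_4,\ldots,x_N)$, and then $q$ is invariant under:
$$x_2\to x_2-2cx_1x_3-cx_1^3,\qquad x_3\to x_3+x_1^2$$

So, our problem concerns the anisotropic forms. Such a form becomes isotropic over the function field $k(Q)$, and the relevant invariant is:

\begin{definition}
The first Witt index $i_1(q)\geq1$ of an anisotropic form $q$ is the maximal dimension of a totally isotropic subspace for $q$, over the field $k(Q)$.
\end{definition}

We will use the following three results, due respectively to Springer, to Hoffmann \cite{hof}, and to Karpenko and Merkurjev \cite{kme}. All three can be found in \cite{ekm}.

\begin{theorem}
For an anisotropic form $q$, the following hold:
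\begin{enumerate}
\item The closed points of $Q$ have even degree.

\item If $N=2^j+r$ with $1\leq r\leq2^j$, then $i_1(q)\leq r$.

\item If $Y$ is a complete variety whose closed points have even degree, and $Y$ has a point over $k(Q)$, then $\dim Y\geq\dim Q-i_1(q)+1$.
\end{enumerate}
\end{theorem}

The real form $\sum_ix_i^2$ is a Pfister neighbor, and for it we have equality in (2). Thus $S^n$ has $i_1=1$ precisely when $n=2^j$, and $i_1=2$ precisely when $n=2^j+1$, with $j\geq1$.

\section{Leading derivations}

We show here that nonlinear automorphisms of $X_{q,a}$ leave a trace on the null cone. The form $q$ is arbitrary in this section. Let us begin with some standard notions:

\begin{definition}
A derivation $\partial$ of an algebra is called:
\begin{enumerate}
\item Locally finite, if for any $p$ the elements $\partial^lp$ span a finite dimensional space.

\item Locally nilpotent, if for any $p$ we have $\partial^lp=0$, for $l$ big enough.
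\end{enumerate}
The null cone is called rigid if $B$ has no nonzero locally nilpotent derivation.
\end{definition}

The locally nilpotent derivations are the generators of the algebraic actions of the additive group. See \cite{fre}.

Given a derivation $\partial\neq0$ of $R$, we define its degree to be:
$$\delta=\max_i\,\deg(\partial x_i)-1$$

By the Leibniz rule we have $\partial R_{\leq d}\subset R_{\leq d+\delta}$. Thus $\partial$ induces a derivation $\bar{\partial}$ of $B$, homogeneous of degree $\delta$, that we call its leading part. We have $\bar{\partial}\neq0$, because $\bar{\partial}x_i\neq0$ for any index $i$ at which the above maximum is attained.

The basic examples come from the rotations. Each matrix $M\in\mathfrak{so}(q)$ defines a derivation of $R$, by the formula $\partial x=Mx$. These derivations form a Lie algebra $\mathfrak g_q\simeq\mathfrak{so}(q)$, of dimension $N(N-1)/2$, which satisfies $[\mathfrak g_q,\mathfrak g_q]=\mathfrak g_q$, since $N\geq3$. They preserve the spaces $R_{\leq d}$, so they are locally finite. Conversely, we have:

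\begin{proposition}
Any derivation of $R$ of degree $\leq0$ is of the form $\partial x=(c+M)x$, with $c\in k$ and $M\in\mathfrak{so}(q)$. In particular, no nonzero derivation has negative degree, and the commutator of two derivations of degree $\leq0$ belongs to $\mathfrak g_q$.
\end{proposition}

\begin{proof}
Write $\partial x=Lx+b$, with $L\in M_N(k)$ and $b\in k^N$, and let $\beta$ be the symmetric bilinear form with $\beta(x,x)=q(x)$. By applying $\partial$ to $q(x)=a$ we obtain $\beta(x,Lx+b)=0$ in $R$. So, for some $c\in k$, we have an equality of polynomials:
$$\beta(x,Lx+b)=c(q(x)-a)$$

The linear terms give $b=0$, and the quadratic terms give $L-c\in\mathfrak{so}(q)$.
\end{proof}

In positive degree we can use the following well-known fact, cf. \cite{fza}, \cite{fre}:

\begin{proposition}
Let $\partial\neq0$ be a derivation of $R$ which is either locally nilpotent, or locally finite of degree $\delta\geq1$. Then $\bar{\partial}$ is locally nilpotent.
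\end{proposition}

\begin{proof}
Consider an element of $B_d$, written as the class of some $p\in R_{\leq d}$. Its image by $\bar{\partial}^l$ is the class of $\partial^lp$ in the following space:
$$B_{d+l\delta}=R_{\leq d+l\delta}\big/R_{\leq d+l\delta-1}$$

In the first case $\partial^lp=0$ for $l$ big. In the second case the degrees of the elements $\partial^lp$ are bounded, while $d+l\delta\to\infty$. In both cases the class vanishes for $l$ big.
\end{proof}

By taking $R=B$, we see that rigidity can be tested on the homogeneous derivations. We can now prove our reduction result:

\begin{theorem}
If the null cone of $q$ is rigid, then any isomorphism $X_{q,a}\to X_{q',a'}$ is linear, for any $a$, and any quadric $X_{q',a'}$.
\end{theorem}

\begin{proof}
By comparing dimensions, $q'$ has $N$ variables as well. Let $\Phi:R'\to R$ be the isomorphism of coordinate algebras, and let $V\subset R$, $V'\subset R'$ be the linear spans of the coordinates. We must prove that $W=\Phi(V')$ is equal to $V$.

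\underline{1. The rotations are preserved.} Consider the following Lie algebra of derivations of $R$:
$$\mathfrak h=\Phi\,\mathfrak g_{q'}\,\Phi^{-1}$$

Its elements are locally finite. If one of them had degree $\geq1$, its leading part would be a nonzero locally nilpotent derivation of $B$, by Proposition 2.3. Thus they all have degree $\leq0$, and Proposition 2.2 gives $\mathfrak h=[\mathfrak h,\mathfrak h]\subset\mathfrak g_q$. Both Lie algebras have dimension $N(N-1)/2$, so $\mathfrak h=\mathfrak g_q$.

\underline{2. The coordinates are preserved.} Since $\mathfrak g_{q'}V'=V'$, the first step gives $\mathfrak g_qW=W$. Let $d\geq1$ be the maximal degree of an element of $W$. The image of $W$ in $B_d$ is a nonzero $\mathfrak g_q$-submodule, of dimension $\leq N$.

On the other hand $B_d$ is isomorphic to the module of harmonic polynomials of degree $d$, which is irreducible for $N\geq3$, see \cite{gwa}. For $d\geq2$ its dimension is:
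$$\binom{N+d-2}{d}+\binom{N+d-3}{d-1}\geq\binom{N}{2}+N-1>N$$

We conclude that $d=1$. But then $W=\mathfrak g_qW\subset\mathfrak g_qR_{\leq1}=V$, and so $W=V$.
\end{proof}

\section{Limit varieties}

In view of Theorem 2.4, we have to understand the additive group actions on the null cone. We fix in this section a locally nilpotent derivation $D\neq0$ of $B$, homogeneous of degree $\delta$. By Proposition 2.2 we have $\delta\geq0$. The form $q$ is still arbitrary.

We let $A=\ker D$ be the algebra of invariants, which is a graded subalgebra of $B$. The action itself is described by the following morphism of algebras:
$$e^{sD}:B\to B[s],\qquad b\to\sum_l\frac{s^l}{l!}D^lb$$

We will need two basic facts, from \cite[Chapter 1]{fre}:

\begin{lemma}
The algebra of invariants has the following properties:
\begin{enumerate}
\item If $b,b'\in B$ are nonzero and $bb'\in A$, then $b,b'\in A$.

\item The transcendence degree of $A$ is $N-2$.
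\end{enumerate}
\end{lemma}

\begin{proof}
The invariants are the elements whose image by $e^{sD}$ does not depend on $s$. Since $B$ is a domain, the degrees in $s$ add under products, and this gives (1).

For (2), choose $r\in B$ such that $h=Dr$ is nonzero and invariant. Then $D(r/h)=1$, and Taylor's formula shows that $B[1/h]$ is a polynomial ring in $r/h$ over $A[1/h]$. Since $B$ has transcendence degree $N-1$, we obtain the result.
\end{proof}

The orbits of the action are polynomial curves, and we are interested in their behavior as $s\to\infty$. So, let us formulate:

\begin{definition}
Let $m\geq1$ be the biggest integer such that $D^mx_i\neq0$ for some $i$. We denote by $x(s)$ the vector having entries $e^{sD}x_i$, and we write:
$$x(s)=\xi s^m+({\rm lower\ terms}),\qquad\xi_i=\frac{D^mx_i}{m!}$$
The limit variety $Z$ is the closure of the image of the rational map $[x]\to[\xi(x)]$.
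\end{definition}

The elements $\xi_i$ are invariant, not all zero, and homogeneous of the same degree, namely $e=1+m\delta\geq1$. Thus the definition makes sense. We have:

\begin{proposition}
The limit variety has the following properties:
\begin{enumerate}
\item $Z$ is a geometrically integral closed subvariety of $Q$, having a point over $k(Q)$. Its construction commutes with the extension of scalars to $\bar{k}$.

\item Any homogeneous invariant of positive degree vanishes on $Z$. In particular, $Z\neq Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $q(x(s))=0$, and the coefficient of $s^{2m}$ gives $q(\xi)=0$. Thus $x_i\to\xi_i$ defines a morphism $B\to B$, which multiplies the degrees by $e$. Its kernel is the homogeneous ideal of $Z$:
$$\mathfrak p=\left\{b\in B\,\Big|\,b(\xi)=0\right\}$$

Kernels commute with the extension of scalars, and $B\otimes\bar{k}$ is a domain, so $\mathfrak p\otimes\bar{k}$ is prime. Also, $[\xi]$ is a point of $Z$ over $k(Q)$. This proves (1).

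Now let $b\in B$ be homogeneous of degree $d\geq1$. We have:
$$e^{sD}b=b(x(s))=b(\xi)s^{md}+({\rm lower\ terms})$$

If $b$ is invariant then the left side does not depend on $s$, so $b\in\mathfrak p$. This applies in particular to the elements $\xi_i$, so $\mathfrak p\neq0$, and this proves (2).
\end{proof}

The key point is that the conclusion $Z\neq Q$ can be improved:

\begin{proposition}
If $N\geq5$, then $Z$ has codimension at least $2$ in $Q$.
\end{proposition}

\begin{proof}
For $N\geq5$ the algebra $B$ is factorial, by the Klein-Nagata theorem \cite{sam}. If $Z$ had codimension 1, we would therefore have $\mathfrak p=(h)$, with $h$ homogeneous of positive degree.

Let $b\neq0$ be a homogeneous invariant of positive degree. By Proposition 3.3 (2) we can write $b=hb'$, and by Lemma 3.1 (1) both $h$ and $b'$ are invariant. Since $b'$ is homogeneous of smaller degree, we obtain by induction that $b$ is a scalar multiple of a power of $h$.

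Thus $A=k[h]$. This contradicts Lemma 3.1 (2), because $N-2\geq3$.
\end{proof}

At $N=4$ the limit variety can have codimension 1. For instance with $q=x_1x_2+x_3x_4$ and $Dx=(0,x_3,0,-x_1)$, it is the line $x_1=x_3=0$. However, lines are the only curves which can appear:

\begin{proposition}
If $N=4$, then $Z$ is a point or a line, defined over $k$.
\end{proposition}

\begin{proof}
A subvariety which becomes a linear subspace over $\bar{k}$ is a linear subspace over $k$. So we can assume $k=\bar{k}$, and $Q=\mathbb P^1\times\mathbb P^1$, with the forms of degree $d$ being the sections of $\mathcal O(d,d)$. We assume that $Z$ is a curve, and we prove that it is a line.

Let $U\subset Q$ be the open set where $\xi\neq0$, and consider the morphism:
$$\pi:U\to Z,\qquad\pi[x]=[\xi(x)]$$

It takes infinitely many values. By Proposition 3.3 (2), we have $U\cap Z=\emptyset$.

\underline{1. The orbits are lines.} Let $[x]\in U$. Since $\xi(x(s))=\xi(x)$, the points $[x(s)]$ with $s\in k$ belong to $U$, and they are in the same fiber of $\pi$. The closure of this orbit is obtained by adding its limit at $s=\infty$:
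$$\Gamma_x=\Big\{[x(s)]\,\Big|\,s\in k\Big\}\cup\Big\{\pi[x]\Big\}$$

This is an irreducible curve, and not a point, because $[x]\in U$ and $\pi[x]\notin U$.

If $\pi[x]\neq\pi[y]$ then $\Gamma_x\cap\Gamma_y=\emptyset$. Indeed, their points in $U$ have different images by $\pi$, and their points outside $U$ are different. Now two disjoint irreducible curves on $\mathbb P^1\times\mathbb P^1$ are lines from the same ruling. Since $\pi$ takes at least 3 values, all the curves $\Gamma_x$ belong to one ruling. We call the lines of this ruling vertical, and the other lines horizontal.

\underline{2. The divisors of the invariants $\xi_i$.} Let $h=\xi_i$ be one of the nonzero entries of $\xi$. The set $h\neq0$ is open and dense, and contained in $U$. So all but finitely many vertical lines are of the form $\Gamma_x$, with $h(x)\neq0$. On such a line we have $h(x(s))=h(x)\neq0$, so $h$ vanishes only at the point $\pi[x]\in Z$.

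Since $h$ vanishes on $Z$, it follows that $Z$ meets all but finitely many vertical lines in exactly one point. As we are in characteristic zero, the intersection number of $Z$ with a vertical line is 1. Also, any non-vertical component of the divisor of $h$ meets all these lines, so it has infinitely many points in common with $Z$, and is equal to $Z$. Thus:
$$div(h)=cZ+F$$

Here $c\geq1$, and $F$ is a sum of $f\geq0$ vertical lines.

\underline{3. Conclusion.} Let $b\geq0$ be the intersection number of $Z$ with a horizontal line. By intersecting $div(h)$ with a vertical line, and with a horizontal line, we obtain:
$$e=c,\qquad e=cb+f$$

If $b\geq1$, then $b=1$ and $f=0$, so all the nonzero $\xi_i$ have the same divisor $eZ$. They are then proportional, and $\pi$ is constant, which is a contradiction. Thus $b=0$, and $Z$ is a horizontal line.
\end{proof}

Altogether, an additive group action on the null cone compresses $Q$ into a subvariety of codimension $\geq2$, or else into a linear subspace.

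\section{Linearity results}

We assume now that $q$ is anisotropic, and we compare the above upper bounds on $Z$ with the lower bound coming from Theorem 1.4. We obtain:

\begin{theorem}
If $q$ is anisotropic and $i_1(q)\leq2$, then its null cone is rigid.
\end{theorem}

\begin{proof}
If not, by Proposition 2.3 there is a nonzero homogeneous locally nilpotent derivation of $B$. Let $Z\subset Q$ be its limit variety. There are three cases.

\underline{1. $N=3$.} Here $Q$ is a conic, so by Proposition 3.3 the variety $Z$ is a geometrically integral point. Thus $Q$ has a rational point, and $q$ is isotropic, a contradiction.

\underline{2. $N=4$.} By Proposition 3.5, $Z$ is a point or a line defined over $k$. Once again $Q$ has a rational point, which is a contradiction.

\underline{3. $N\geq5$.} The variety $Z$ is complete, and has a point over $k(Q)$. Its closed points are closed points of $Q$, so they have even degree, by Theorem 1.4 (1). We can therefore apply Theorem 1.4 (3), and we obtain:
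$$\dim Z\geq\dim Q-i_1(q)+1\geq\dim Q-1$$

But this contradicts Proposition 3.4.
\end{proof}

We can now state our main result:

\begin{theorem}
Let $q$ be an anisotropic form in $N\geq3$ variables, over a field of characteristic zero, with $i_1(q)\leq2$. Then any isomorphism from $X_{q,a}$ onto another affine quadric $X_{q',a'}$ is linear. In particular, we have:
$$Aut(X_{q,a})=\begin{cases}
O(q)&{\rm for}\ a\neq0\\
GO(q)&{\rm for}\ a=0
\end{cases}$$
The assumption on $i_1(q)$ is automatic when $N=2^j+1$ or $N=2^j+2$, with $j\geq1$, and so in particular when $3\leq N\leq6$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem 2.4 and Theorem 4.1, and the formula follows from Proposition 1.2 (3). The last assertion is Theorem 1.4 (2), with $r=1,2$.
\end{proof}

Here the linearity for $i_1(q)=1$ and $a\neq0$ is due to Totaro \cite{tot}. Getting back to the spheres, the case $i_1(q)=2$ gives:

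\begin{theorem}
If $n=2^j+1$ with $j\geq1$, then any polynomial map $S^n\to S^n$ having a polynomial inverse is the restriction of an element of $O_{n+1}$.
\end{theorem}

\begin{proof}
We apply Theorem 4.2 to the real form $\sum_ix_i^2$, in $N=2^j+2$ variables, with $a=1$.
\end{proof}

Note that for $S^3$ the proof makes no use of Theorem 1.4. The only property of $q$ which is needed there is that it has no nontrivial real zero.

\section{Consequences, remaining cases}

We end with the projective version of our results, with an application to compact groups, and with what the method gives for the other spheres.

The complement of $Q$ in projective space is an affine variety, having $X_{q,1}$ as a double cover. Its automorphisms are as follows:

\begin{proposition}
If $q$ is anisotropic and $i_1(q)\leq2$, then any automorphism of $\mathbb P^{N-1}-Q$ is induced by an element of $GO(q)$.
\end{proposition}

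\begin{proof}
Let $R=R^0\oplus R^1$ be the decomposition of the coordinate algebra of $X_{q,1}$ into even and odd parts. The coordinate algebra of $\mathbb P^{N-1}-Q$ is then $R^0$, and $R^1$ is the module of sections of $\mathcal O(1)$. The multiplication $R^1\otimes_{R^0}R^1\to R^0$ is an isomorphism. Also, since $Q$ is irreducible of degree 2, the Picard group of $R^0$ is $\mathbb Z_2$, generated by $R^1$.

An automorphism $\Phi$ of $R^0$ must fix this generator, so there is a $\Phi$-semilinear bijection $\Psi:R^1\to R^1$. The maps $y\otimes z\to\Psi(y)\Psi(z)$ and $y\otimes z\to\Phi(yz)$ are both $\Phi$-semilinear bijections onto $R^0$, so they differ by an invertible element, which is a scalar $c\in k^*$ by Proposition 1.2 (2). With $f_i=\Psi(x_i)$, we therefore have:
$$f_if_j=c\,\Phi(x_ix_j),\qquad q(f)=c$$

The products $f_if_j$ generate the algebra $R^0$, and the elements $f_i$ generate the module $R^1$. Thus $f$ defines a surjection from the coordinate algebra of $X_{q,c}$ onto $R$. These being domains of the same dimension, we have an isomorphism. By Theorem 4.2 we get $f=Mx$ with $M\in GO(q)$, and the above formula shows that $\Phi$ is induced by $M$.
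\end{proof}

In the case of the norm form of the quaternions, we obtain:

\begin{theorem}
Let $G=SU_2$ or $G=SO_3$. The bijections $G\to G$ which, together with their inverses, are real polynomial in the matrix entries, are exactly the maps
$$g\to agb,\qquad g\to ag^{-1}b$$
with $a,b\in G$.
\end{theorem}

\begin{proof}
As real affine varieties we have $SU_2=X_{q,1}$ and $SO_3=\mathbb P^3-Q$, with $q$ the sum of 4 squares, and in both cases the real points are Zariski dense. By Theorem 4.2 and Proposition 5.1, the automorphisms come from $O_4$, the real similitudes being multiples of the orthogonal maps. Finally, the elements of $O_4$ are the maps $x\to axb$ and $x\to a\bar{x}b$, with $a,b$ being unit quaternions.
\end{proof}

Regarding the spheres which are not covered by Theorem 4.2, we have:

\begin{proposition}
Let $n\geq4$, and write $2^j\leq n<2^{j+1}$. If $S^n$ has a nonlinear polynomial automorphism, then the algebra $\mathbb R[x_0,\ldots,x_n]/(\sum_ix_i^2)$ has a nonzero homogeneous locally nilpotent derivation, whose limit variety satisfies:
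$$2^j-1\leq\dim Z\leq n-3$$
\end{proposition}

\begin{proof}
The derivation comes from Theorem 2.4 and Proposition 2.3. We have $\dim Q=n-1$, so the upper bound is Proposition 3.4. The lower bound follows from Theorem 1.4, as in the proof of Theorem 4.1, by using $i_1(q)\leq n+1-2^j$.
\end{proof}

The two bounds are incompatible exactly when $n=2^j$ or $n=2^j+1$. In the first remaining case, that of $S^6$, they force $Z$ to be a threefold inside the 5-dimensional quadric, and we do not know how to exclude this.

The main question raised by the present work is therefore whether the null cone of an anisotropic form is always rigid. By Theorem 2.4, a positive answer would solve the automorphism problem for all the real spheres.

\begin{thebibliography}{99}

\bibitem{dki}A. Dubouloz and T. Kishimoto, Cylinders in del Pezzo fibrations, {\em Israel J. Math.} {\bf 225} (2018), 797--815.

\bibitem{ekm}R. Elman, N. Karpenko and A. Merkurjev, The algebraic and geometric theory of quadratic forms, AMS (2008).

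\bibitem{fza}H. Flenner and M. Zaidenberg, On the uniqueness of $\mathbb C^*$-actions on affine surfaces, {\em Contemp. Math.} {\bf 369} (2005), 97--111.

\bibitem{fre}G. Freudenburg, Algebraic theory of locally nilpotent derivations, 2nd edition, Springer (2017).

\bibitem{gwa}R. Goodman and N.R. Wallach, Symmetry, representations, and invariants, Springer (2009).

\bibitem{gno}P. Gordan and M. Noether, Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, {\em Math. Ann.} {\bf 10} (1876), 547--568.

\bibitem{hof}D.W. Hoffmann, Isotropy of quadratic forms over the function field of a quadric, {\em Math. Z.} {\bf 220} (1995), 461--476.

\bibitem{kme}N. Karpenko and A. Merkurjev, Essential dimension of quadrics, {\em Invent. Math.} {\bf 153} (2003), 361--372.

\bibitem{kpz}T. Kishimoto, Yu. Prokhorov and M. Zaidenberg, $\mathbb G_a$-actions on affine cones, {\em Transform. Groups} {\bf 18} (2013), 1137--1153.

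\bibitem{lve}S. Lamy and S. V\'en\'ereau, The tame and the wild automorphisms of an affine quadric threefold, {\em J. Math. Soc. Japan} {\bf 65} (2013), 299--320.

\bibitem{mak}L. Makar-Limanov, On the hypersurface $x+x^2y+z^2+t^3=0$ in $\mathbb C^4$ or a $\mathbb C^3$-like threefold which is not $\mathbb C^3$, {\em Israel J. Math.} {\bf 96} (1996), 419--429.

\bibitem{sam}P. Samuel, Lectures on unique factorization domains, Tata Institute (1964).

\bibitem{tot}B. Totaro, The automorphism group of an affine quadric, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 143} (2007), 1--8.

\bibitem{woo}R. Wood, Polynomial maps from spheres to spheres, {\em Invent. Math.} {\bf 5} (1968), 163--168.

\end{thebibliography}

\end{document}
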